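\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\{0,1\}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}

\title{The Intersection of the Classes $\AC[m]$ Is Larger Than $\AC$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We show that $\AC[2]\cap\AC[3]\neq\AC$. In fact, we construct a single language that has linear-size depth-3 circuits with $\MOD_m$ gates for every $m\ge2$, whereas depth-$d$ circuits without such gates need size $\exp(n^{\Omega(1/d)})$. A uniform variant gives a property of finite structures that can be defined with counting quantifiers of any one modulus, but not in first-order logic with arbitrary built-in relations. The construction turns a promise problem into a total function by encrypting the certificates of many instances with the answers to these instances. It is not specific to counting: any finitely many languages in $\Ppoly$ that are exponentially hard on average for $\AC$ lie above one more such language under $\AC$ reductions.
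\end{abstract}

\section{Introduction}

The power of modular counting is a central topic in circuit complexity. The class $\AC[m]$ consists of the languages decided by polynomial-size bounded-depth circuits that may use $\MOD_m$ gates besides the Boolean ones. These gates cannot be simulated in $\AC$ \cite{Ajt83,FSS84,Has86}. Razborov \cite{Raz87} and Smolensky \cite{Smo87} determined much of what they cannot do. In particular, gates for one prime do not suffice to count modulo another, so $\AC[2]$ and $\AC[3]$ are incomparable.

It is natural to ask what these classes have in common. If a language can be decided with $\MOD_2$ gates and also with $\MOD_3$ gates, can it be decided with neither? In other words, is
\[\AC[2]\cap\AC[3]=\AC\,?\]
To the best of our knowledge this question has remained unanswered, even when the intersection is taken over all moduli.

The known special cases point to a positive answer. Barrington, Compton, Straubing and Th\'erien \cite{BCST92} showed that every regular language outside $\AC$ allows counting modulo some prime, so the identity holds for regular languages. For symmetric functions it can be read off from the characterization of their probabilistic degrees \cite{STV21}. Gopalan, Lovett and Shpilka \cite{GLS10} proved that a function depending on $n$ variables cannot have degree $o(\log n)$ in two different prime characteristics. It is conjectured that polylogarithmic degree in two such characteristics forces polylogarithmic degree over the reals \cite{LS17,SSWWXZ20}.

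The aim of this paper is to show that the answer is nevertheless negative. We obtain, without any assumption,
\begin{equation}\label{eq-main}
\AC\ \subsetneq\ \bigcap_{m\ge2}\AC[m]\ \subseteq\ \AC[2]\cap\AC[3].
\end{equation}
The separating language needs only one layer of modular gates, and its lower bound is exponential. The separation also holds for the uniform classes and for the corresponding logics. By Smolensky's theorem, no such lower bound can be proved by an $\AC$ reduction from parity, majority or any function $\MOD_p$.

The difficulty lies in obtaining a \emph{total} function. Suppose that the weight of a string is promised to be $0$ or $1$ modulo $6$. Then a $\MOD_2$ gate or a $\MOD_3$ gate tells which case holds, and $\AC$ does not. Outside the promise the two gates disagree, and neither class can test the promise. If we add a certificate for the promise to the input, then $\AC$ reads the answer from the certificate. In query complexity this conflict is resolved by the cheat sheets of Aaronson, Ben-David and Kothari \cite{ABK16}: the answers to several instances form the address of a table cell that holds their certificates. This does not help here, because a circuit can inspect all cells in parallel.

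We use the answers as an encryption key instead. A circuit that solves the promise problem can decrypt the certificates and check them. We prove that a circuit that cannot solve it is unable to tell the ciphertext from random bits, although key and plaintext depend on each other. The argument works for every promise problem with locally checkable certificates that is hard enough on average. Consequently, there are no minimal pairs among the languages in $\Ppoly$ that are exponentially hard on average for $\AC$.

The paper is structured as follows. In Sect.~\ref{sect-prelim} we fix notation and state the two approximation theorems that we use. Sect.~\ref{sect-construction} introduces the construction, and Sect.~\ref{sect-lower} proves the general lower bound. In Sect.~\ref{sect-modular} we establish (\ref{eq-main}) and its consequences, while in Sect.~\ref{sect-minimal} we turn to minimal pairs. Sect.~\ref{sect-conclusion} lists some open questions.

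Our proofs combine techniques from several areas. The idea of letting answers unlock certificates comes from cheat sheets \cite{ABK16}. The pads come from a standard sparse linear generator based on an expander (cf., e.g., \cite{MST06}). The lower bound uses the polynomial from Braverman's proof that bounded independence fools $\AC$ \cite{Bra10}. Our distributions need not have bounded independence, so we cannot apply his theorem itself, and we have to control the coefficients of the polynomial as well.

\section{Definitions and Preliminaries}\label{sect-prelim}

A \emph{circuit} has $\wedge$- and $\vee$-gates of unbounded fan-in. Negations may occur anywhere and are not counted. The size of a circuit is the number of its gates and inputs. Modular gates are present only when we say so. We write $|x|$ for the number of ones in a binary string $x$, and $\MOD_m(x)=1$ iff $m$ does not divide $|x|$. We write $A\le B$ if $A$ is decided by polynomial-size bounded-depth circuits with oracle gates for $B$. Each class $\AC[m]$ is closed downwards under $\le$. Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$.

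\begin{definition}
Two distributions $\mu,\nu$ on $\B^n$ are \emph{$(d,s,\varepsilon)$-indistinguishable} if $|\E_\mu C-\E_\nu C|\le\varepsilon$ for all circuits $C$ of depth at most $d$ and size at most $s$.
\end{definition}

For a set $J$ of coordinates let $\chi_J(z)=(-1)^{\sum_{q\in J}z_q}$. Every function $g$ on the Boolean cube has a Fourier expansion $g=\sum_J\widehat g(J)\chi_J$, and $g^{\le\ell}$ denotes the part with $|J|\le\ell$. The norm $\|\cdot\|_2$ refers to the uniform distribution.

We need two ways of approximating a circuit by a polynomial. The first is a weak form of Tal's sharpening \cite{Tal17} of the theorem of Linial, Mansour and Nisan \cite{LMN93}.

\begin{theorem}[\cite{Tal17}]\label{thm-tal}
There is a constant $c_0\ge1$ such that for all $d\ge1$, $s\ge4$ and $\ell\ge0$, every circuit $g$ of depth at most $d$ and size at most $s$ satisfies
\[\|g-g^{\le\ell}\|_2^2\ \le\ 2\cdot2^{-\ell/(\log s)^{c_0d}}.\]
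\end{theorem}

The second is due to Braverman \cite[Lemma~8 and Proposition~9]{Bra10}, building on \cite{BRS91,Tar93}. We take the formulation in \cite[Sect.~2.1]{HS19} with error $2^{-\lambda-4}$ and fix the random choices by averaging.

\begin{theorem}[\cite{Bra10}]\label{thm-brav}
There is an integer $c_1\ge1$ with the following property. Let $d\ge1$ and $\lambda\ge2$, let $C$ be a circuit of depth at most $d$ and size at most $2^\lambda$, and let $\nu$ be a distribution on its inputs. Put $D=\lambda^{c_1d}$. Then there are a real polynomial $P$ of degree at most $D$ and a circuit $H$ of depth at most $d+3$ and size at most $2^{c_1\lambda}$ such that
\begin{enumerate}
\item $|P|\le2^D$ on all Boolean inputs,
\item $P=C$ on all Boolean inputs on which $H=0$, and
\item $\Pr_\nu[H=1]\le2^{-\lambda-4}$.
\end{enumerate}
\end{theorem}

We will next describe the promise problems to which our construction applies.

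\begin{definition}
A \emph{verifier} of width $v$ is a predicate $V(b,x,w)$, where $b\in\B$, $x\in\B^T$, $w\in\B^W$ and $W\ge1$, given as a conjunction of \emph{checks}. Each check is a Boolean function of at most $v$ variables. We put
\[Y_b=\{x\mid V(b,x,w)\text{ holds for some }w\}.\]
We require that $Y_0\cap Y_1=\emptyset$ and that for every $x\in Y_b$ there is only one $w$ with $V(b,x,w)$. It is called the \emph{certificate} $w(x)$. A \emph{separator} is a function $\sigma\colon\B^T\to\B$ that has value $0$ on $Y_0$ and value $1$ on $Y_1$.
\end{definition}

The following example is the one that we need for (\ref{eq-main}).

\begin{example}\label{ex-mod}
Let $M\ge2$. The verifier $V_{T,M}$ has $W=TM$ certificate variables $w_{i,u}$, where $i\in[T]$ and $u\in\mathbb Z_M$. Let $w_{0,u}$ stand for the constant $1$ if $u=0$, and for $0$ otherwise. The checks are
\[w_{i,u}=w_{i-1,\,u-x_i}\quad(i\in[T],\ u\in\mathbb Z_M)\qquad\text{and}\qquad w_{T,b}=1.\]
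Each of them depends on at most four variables. By induction on $i$, the first group holds exactly when $w_{i,u}$ indicates whether $x_1+\dots+x_i\equiv u\pmod M$. Hence certificates are unique and
\[Y_b=\{x\mid |x|\equiv b \pmod M\}.\]
Observe that $\MOD_m$ is a separator for \emph{every} divisor $m\ge2$ of $M$.
\end{example}

\section{Encrypting Certificates with Answers}\label{sect-construction}

Fix a verifier $V$ and a number $k$. We will consider $k$ instances $x^1,\dots,x^k\in\B^T$, whose answers form a \emph{key} $a\in\B^k$. Their certificates occupy the set of \emph{cells} $Z=[k]\times[W]$. The cells with first component $j$ form \emph{block} $j$, and for $z\in\B^Z$ we write $z^j\in\B^W$ for the corresponding part of $z$.

\begin{definition}
A \emph{mask} is a tuple $\Gamma=(\gamma_1,\dots,\gamma_9)$ of functions $Z\to[k]$. It maps a key $a$ to the \emph{pad} $G(a)\in\B^Z$ given by
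\[G(a)_q=a_{\gamma_1(q)}\oplus\dots\oplus a_{\gamma_9(q)}.\]
For $x=(x^1,\dots,x^k)$ and $z\in\B^Z$, let $F_{V,\Gamma}(x,z)=1$ iff there is a key $a\in\B^k$ such that
\begin{equation}\label{eq-def}
V\bigl(a_j,\ x^j,\ z^j\oplus G(a)^j\bigr)\quad\text{holds for all }j\in[k].
\end{equation}
\end{definition}

This is a total function, and its definition does not mention a separator. Still, every separator can be used to remove the existential quantifier.

\begin{lemma}\label{lem-upper}
Let $\sigma$ be a separator of $V$. Then $F_{V,\Gamma}(x,z)=1$ iff (\ref{eq-def}) holds for the key $a=(\sigma(x^1),\dots,\sigma(x^k))$. Hence, if $V$ has $g$ checks and width $v$, then $F_{V,\Gamma}$ is a conjunction of $kg$ functions, each depending on at most $10v$ values among the input bits and $\sigma(x^1),\dots,\sigma(x^k)$.
\end{lemma}

\begin{proof}
If a key $a$ satisfies (\ref{eq-def}), then $x^j\in Y_{a_j}$ and thus $a_j=\sigma(x^j)$ for all $j$. The converse is immediate. For the last claim, note that each bit of $z\oplus G(a)$ depends on one input bit and at most nine key bits.\qed
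\end{proof}

Lemma~\ref{lem-upper} holds for all masks. For the lower bound we need one that expands. For $J\subseteq Z$, let $I(J)$ be the set of those $i\in[k]$ that occur an odd number of times in the list $(\gamma_e(q))_{q\in J,\,e\in[9]}$. Then
\begin{equation}\label{eq-char}
\chi_J(G(a))=\chi_{I(J)}(a).
\end{equation}

\begin{definition}
A mask is \emph{$r$-good} if $|I(J)|>|J|$ for all $J\subseteq Z$ with $1\le|J|\le r$.
\end{definition}

\begin{lemma}\label{lem-mask}
For all sufficiently large $k$ and all $W\le k^{3/2}$ there is a $k^{1/3}$-good mask.
\end{lemma}

\begin{proof}
Choose all values $\gamma_e(q)$ independently and uniformly. Let $|J|=u$ with $1\le u\le k^{1/3}$. The list for $J$ has $9u$ entries. If $\Delta$ different values occur in it, then at least $2\Delta-9u$ of them occur exactly once. Thus $|I(J)|\le u$ implies $\Delta\le5u$, which has probability at most
\[\binom{k}{5u}\Bigl(\frac{5u}{k}\Bigr)^{9u}\le\Bigl(\mathrm e^5\Bigl(\frac{5u}{k}\Bigr)^4\Bigr)^u\le\bigl(625\,\mathrm e^5k^{-8/3}\bigr)^u.\]
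There are at most $k^{5u/2}$ sets $J$ of size $u$. So the mask fails to be $k^{1/3}$-good with probability at most $\sum_{u\ge1}(625\,\mathrm e^5k^{-1/6})^u$, and this is less than $1$ for large $k$.\qed
\end{proof}

\section{A Lower Bound for Encrypted Certificates}\label{sect-lower}

In this section we fix $V$, $k$ and $\Gamma$, together with distributions $\mu_0$ on $Y_0$ and $\mu_1$ on $Y_1$. We show that if $\mu_0$ and $\mu_1$ are hard to distinguish, then $F_{V,\Gamma}$ is hard to compute.

\begin{definition}
Choose the pairs $(a_j,x^j)$ independently for $j\in[k]$, with $a_j$ a uniform bit and $x^j$ distributed according to $\mu_{a_j}$. The \emph{planted distribution} $\calP$ is the distribution of $(x,z)$, where
\[z=\bigl(w(x^1),\dots,w(x^k)\bigr)\oplus G(a).\]
The \emph{null distribution} $\calN$ is the distribution of $(x,z)$, where $z$ is uniform and independent of $x$.
\end{definition}

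\begin{lemma}\label{lem-values}
$\Pr_\calP[F_{V,\Gamma}=1]=1$ and $\Pr_\calN[F_{V,\Gamma}=1]\le2^{-k}$.
\end{lemma}

\begin{proof}
The first claim holds by construction. For the second, fix $a$ and $x$. Since $Y_0$ and $Y_1$ are disjoint, no key other than $a$ can satisfy (\ref{eq-def}). Since certificates are unique, only one of the $2^{kW}$ strings $z$ is accepted.\qed
\end{proof}

We first consider tests that are arbitrary small circuits in $x$ but read only a few bits of $z$. Such a test sees parts of some certificates, and these may reveal the corresponding key bits. The point is that the pad always involves one further key bit.

\begin{lemma}\label{lem-test}
Let $\Gamma$ be $r$-good, and let $\mu_0,\mu_1$ be $(d,s,\varepsilon)$-indistinguishable. If $h$ is a circuit of depth at most $d$ and size at most $s$, and $J\subseteq Z$ has at most $r$ elements, then
\[\bigl|\E_\calP[h(x)\chi_J(z)]-\E_\calN[h(x)\chi_J(z)]\bigr|\le\varepsilon.\]
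\end{lemma}

\begin{proof}
If $J=\emptyset$, the two expectations are equal, because $x$ has the same distribution in both cases. Otherwise the expectation under $\calN$ is $0$. Under $\calP$ we have, by (\ref{eq-char}),
\[\chi_J(z)=\chi_J\bigl(w(x^1),\dots,w(x^k)\bigr)\cdot\chi_{I(J)}(a).\]
The set $J$ meets at most $|J|$ blocks, and $|I(J)|>|J|$. So there is an $i\in I(J)$ such that $J$ does not meet block $i$. Fix $(a_j,x^j)$ for all $j\ne i$. Then $\chi_J(z)$ is $(-1)^{a_i}$ times a fixed sign, and $h$ becomes a circuit $h'$ in $x^i$ of no greater depth and size. The conditional expectation is therefore
\[\pm\tfrac12\bigl(\E_{\mu_0}h'-\E_{\mu_1}h'\bigr),\]
which is at most $\varepsilon$ in absolute value. Averaging over the fixed values gives the claim.\qed
\end{proof}

Next we reduce arbitrary circuits to tests of this form.

\begin{theorem}\label{thm-general}
There is an absolute constant $c\ge1$ with the following property. Let $n=k(T+W)$ be the input length of $F_{V,\Gamma}$, let $d\ge1$ and $\lambda\ge\max(2,\log n)$, and put $r=\lambda^{cd}$. If $\Gamma$ is $r$-good and $\mu_0,\mu_1$ are $(d+4,\,2^{c\lambda},\,2^{-r^2})$-indistinguishable, then $\calP$ and $\calN$ are $(d,2^\lambda,2^{-\lambda})$-indistinguishable.
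\end{theorem}

\begin{proof}
Let $C(x,z)$ be a circuit of depth at most $d$ and size at most $2^\lambda$, and put $\varepsilon=2^{-\lambda-3}$. Since $C$ may be replaced by its negation, it suffices to show $\E_\calP C\le\E_\calN C+6\varepsilon$.

Apply Theorem~\ref{thm-brav} with $\nu=(\calP+\calN)/2$ to obtain $D$, $P$ and $H$. Then $H=1$ has probability at most $\varepsilon$ under each of $\calP$ and $\calN$. Let
\[\ell=(c_1\lambda)^{c_0(d+3)}\,(2D+2\lambda+9).\]
Since $\lambda\ge2$, we have $D+\ell\le\lambda^{O(d)}$ with an absolute constant in the exponent. So we can choose $c\ge c_1+2$, independently of all parameters, such that $r\ge2(D+\ell)$ and $r\ge2\lambda+11$.

We truncate the Fourier expansion of $H$ in the variables $z$ only:
\begin{equation}\label{eq-trunc}
\widetilde H(x,z)=\sum_{|J|\le\ell}\ \E_{z'}\bigl[H(x,z')\chi_J(z')\bigr]\,\chi_J(z),
\end{equation}
where $z'$ is uniform. For fixed $x$, Theorem~\ref{thm-tal} applies to the circuit $H(x,\cdot)$. Averaging over $x$, we get
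\begin{equation}\label{eq-error}
\E_\calN\bigl[(H-\widetilde H)^2\bigr]\le2^{-2D-2\lambda-8}.
\end{equation}
Now let $Q=P+\widetilde H-P\widetilde H$. We estimate the expectation of $Q^2$ in three ways.

First, if $C=1$ and $H=0$, then $P=1$ and hence $Q=1$, whatever the value of $\widetilde H$ is. Since $Q^2\ge0$ everywhere,
\begin{equation}\label{eq-one}
\E_\calP[Q^2]\ge\E_\calP C-\varepsilon.
\end{equation}

Second, let $Q_0=P+H-PH$. Then $Q_0=1$ if $H=1$, and $Q_0=C$ if $H=0$. Thus $Q_0$ is the Boolean function $C\vee H$. We have $Q-Q_0=(1-P)(\widetilde H-H)$ and $|1-P|\le2^{D+1}$. So (\ref{eq-error}) gives $\E_\calN[(Q-Q_0)^2]\le\varepsilon^2$, and by the triangle inequality
\begin{equation}\label{eq-two}
\E_\calN[Q^2]\le\Bigl(\sqrt{\E_\calN Q_0}+\varepsilon\Bigr)^2\le\E_\calN Q_0+3\varepsilon\le\E_\calN C+4\varepsilon.
\end{equation}

Third, we compare the two distributions. Call a function $h(x)\chi_J(z)$ a \emph{term} if $h$ is a product of variables from $x$ and of functions $H(x,z')$ with fixed strings $z'$. A product of terms is again a term. The \emph{weight} of a linear combination of terms is the sum of the absolute values of its coefficients.

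The Fourier expansion of $P$ in all $n$ variables has at most $(n+1)^D$ nonzero coefficients, each at most $2^D$ in absolute value. A character $\prod_{i\in K}(1-2x_i)$ in the variables $x$ expands into monomials of total weight $3^{|K|}$. Hence $P$ is a combination of weight at most $(6(n+1))^D$ of terms with $|J|\le D$ and no factor $H$. By (\ref{eq-trunc}), $\widetilde H$ is a combination of weight at most $(n+1)^\ell$ of terms with $|J|\le\ell$ and one factor $H$. It follows that $Q^2$ is a combination of terms with $|J|\le2(D+\ell)\le r$ and at most two factors $H$. As $n\le2^\lambda$ and $r\ge2\lambda+11$, its weight is at most
\[9\,(6(n+1))^{2(D+\ell)}\le9\cdot2^{(\lambda+4)r}\le\varepsilon\,2^{r^2}.\]
In each of these terms, $h$ is a conjunction of variables and of at most two restrictions of $H$. So it has a circuit of depth at most $d+4$ and size at most $n+2\cdot2^{c_1\lambda}+1\le2^{c\lambda}$. Applying Lemma~\ref{lem-test} to every term yields
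\begin{equation}\label{eq-three}
\E_\calP[Q^2]\le\E_\calN[Q^2]+\varepsilon.
\end{equation}
Together, (\ref{eq-one}), (\ref{eq-three}) and (\ref{eq-two}) give $\E_\calP C\le\E_\calN C+6\varepsilon$.\qed
\end{proof}

\section{The Intersection of the Modular Classes}\label{sect-modular}

We now apply Theorem~\ref{thm-general} to Example~\ref{ex-mod}. To treat all moduli at once, we let $M$ grow slowly. We therefore need the usual correlation bound for modular counting with an explicit dependence on $M$.

\begin{lemma}\label{lem-mod}
Let $M\ge2$, and let $\mu_b$ be uniform on $Y_b=\{x\in\B^T\mid|x|\equiv b\pmod M\}$ for $b\in\B$. For all $d\ge1$ and $s\ge4$, the distributions $\mu_0,\mu_1$ are $(d,s,4M\beta)$-indistinguishable, where
\[\beta=3\cdot2^{-T/(4M^2(\log s)^{c_0d})}.\]
\end{lemma}

\begin{proof}
Let $h$ be a circuit of depth at most $d$ and size at most $s$. Let $\omega=\mathrm e^{2\pi\mathrm i/M}$ and $\varphi_j(x)=\omega^{j|x|}$ for $1\le j<M$. Since
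\[\omega^{jx_i}=\frac{1+\omega^j}2+\frac{1-\omega^j}2\,(-1)^{x_i},\]
the Fourier weight of $\varphi_j$ is distributed over the levels according to the binomial distribution with parameters $T$ and $\sin^2(\pi j/M)\ge4/M^2$. Put $\ell=2T/M^2$. The Chernoff bound gives $\|\varphi_j^{\le\ell}\|_2^2\le\exp(-T/(2M^2))$. By Theorem~\ref{thm-tal}, we get under the uniform distribution
\[|\E[h\varphi_j]|\le\|\varphi_j^{\le\ell}\|_2+\|h-h^{\le\ell}\|_2\le\beta.\]
The same bound holds for the constant $1$ in place of $h$.

Now $M\cdot\mathbf 1_{Y_b}=1+\sum_{j=1}^{M-1}\omega^{-jb}\varphi_j$. So the numbers $A=M\,\E[h\mathbf 1_{Y_b}]$ and $B=M\Pr[Y_b]$ satisfy $|A-\E h|\le M\beta$ and $|B-1|\le M\beta$. Since $\E_{\mu_b}h=A/B$ lies in $[0,1]$, it differs from $A$ by at most $|1-B|$. Hence $|\E_{\mu_b}h-\E h|\le2M\beta$ for both values of $b$.\qed
\end{proof}

\begin{theorem}\label{thm-main}
There are a language $L$ and a constant $\alpha>0$ such that the following holds.
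\begin{enumerate}
\item For every $m\ge2$, $L$ has depth-3 circuits of size $O(n)$ with an $\wedge$-gate at the top, $\vee$-gates in the middle and $\MOD_m$ gates at the bottom.
\item For every $d\ge1$ and all sufficiently large $n$, every depth-$d$ circuit without modular gates that decides $L$ on length $n$ has size greater than $2^{n^{\alpha/d}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an input length $n$, let $k=\lfloor n^{1/4}\rfloor$, and let $M$ be the largest factorial not exceeding $\log k$. We use $V=V_{k,M}$, so that $T=k$ and $W=kM$. For large $n$ we have $M\ge2$ and $W\le k^{3/2}$, and Lemma~\ref{lem-mask} provides a $k^{1/3}$-good mask $\Gamma$. A word of length $n$ belongs to $L$ iff $F_{V,\Gamma}$ accepts its first $k^2(M+1)$ bits. Words of the finitely many remaining lengths do not belong to $L$.

We start with the upper bound. Fix $m$. For all large $n$, $m$ divides $M$, so $\MOD_m$ is a separator. By Lemma~\ref{lem-upper}, $F_{V,\Gamma}$ is a conjunction of $k(kM+1)$ functions, each depending on at most $40$ values among the input bits and the $k$ gates $\MOD_m(x^j)$. Writing each of them in conjunctive normal form gives the required circuit. For the finitely many other lengths we use a conjunctive normal form of $L$.

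For the lower bound, choose $\alpha>0$ with $5c\alpha\le1/10$ and $50c_0\alpha\le1/10$. Fix $d$ and put $\lambda=k^{5\alpha/d}$. For large $n$ we have $\lambda\ge n^{\alpha/d}\ge\max(2,c,\log n)$. Moreover, $r=\lambda^{cd}\le k^{1/10}$, so $\Gamma$ is $r$-good. For $s=2^{c\lambda}$ we have
\[(\log s)^{c_0(d+4)}\le\lambda^{10c_0d}\le k^{1/10}.\]
By Lemma~\ref{lem-mod}, circuits of depth $d+4$ and size $s$ distinguish $\mu_0$ from $\mu_1$ with advantage at most
\[12M\cdot2^{-k^{9/10}/(4M^2)}\le2^{-k^{1/5}}\le2^{-r^2},\]
again for large $n$. By Theorem~\ref{thm-general}, $\calP$ and $\calN$ are $(d,2^\lambda,2^{-\lambda})$-indistinguishable. By Lemma~\ref{lem-values}, $F_{V,\Gamma}$ distinguishes them with advantage at least $1-2^{-k}>2^{-\lambda}$. Hence it has no circuit of depth $d$ and size at most $2^\lambda$.\qed
\end{proof}

This proves (\ref{eq-main}). The lower bound is optimal up to the value of $\alpha$: replacing the $\MOD_2$ gates in item~1 by the usual circuits for parity gives circuits of depth $d$ and size $\exp(n^{O(1/d)})$ for all large $d$.

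The only non-uniform ingredient of $L$ is the mask, and we can move it into the input. Let $\FO+\MOD_m$ be first-order logic with quantifiers that count modulo $m$. Over words with built-in $<$, $+$ and $\times$, this logic captures DLOGTIME-uniform $\AC[m]$ \cite{BIS90}.

\begin{theorem}\label{thm-uniform}
There is a language $L^*$ that lies in DLOGTIME-uniform $\AC[m]$ for every $m\ge2$ and satisfies the lower bound of Theorem~\ref{thm-main}.
\end{theorem}

\begin{proof}
Let $k$, $M$ and $V$ depend on $n$ as before. For large $n$ we have $k^2(M+1)+9k^3M\le n$. We read the first $k^2(M+1)$ bits as $(x,z)$. The next $9k^3M$ bits contain a field of $k$ bits for every cell $q$ and every $e\in[9]$. Let $\gamma_e(q)$ be the position of the first one in this field, or $1$ if there is none. The word belongs to $L^*$ iff $F_{V,\Gamma}(x,z)=1$ for the mask $\Gamma$ given in this way. Again we reject all words of the remaining lengths. On each length, $L$ arises from $L^*$ by fixing input bits, so the lower bound carries over.

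For the upper bound, fix $m$ and let $n$ be so large that $m$ divides $M$. The number $k$ and the positions of all fields are first-order definable from $<$, $+$, $\times$ and $M$. So is $M$ itself, because the sequence of factorials up to $\log k$ can be coded by a single number below $n$. The relation $\gamma_e(q)=i$ is first-order, and $\MOD_m(x^i)$ is expressed by one modular quantifier. Thus the bits of $z\oplus G(a)$ are definable for the key $a_i=\MOD_m(x^i)$. We quantify universally over the blocks and the checks of $V$. By Lemma~\ref{lem-upper}, which holds for every mask, the resulting sentence defines $L^*$ on large words. The finitely many short words are treated separately.\qed
\end{proof}

\begin{corollary}
There is a class of finite structures that is definable in $\FO+\MOD_m$ without built-in relations for every $m\ge2$, but is not definable in $\FO$ with any built-in relations.
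\end{corollary}

\begin{proof}
Take the structures consisting of a linear order, the graphs of addition and multiplication with respect to this order, and a unary relation that spells a word of $L^*$. The recursion equations for addition and multiplication are first-order, so Theorem~\ref{thm-uniform} gives the definitions in $\FO+\MOD_m$. A first-order definition with built-in relations would give $\AC$ circuits for $L^*$.\qed
\end{proof}

Last, we compare $L$ with the special cases mentioned in the introduction.

\begin{corollary}\label{cor-compare}
\begin{enumerate}
\item For every regular language $R\notin\AC$ we have $L\le R$ and $R\not\le L$.
\item For every prime $p$, every $t\ge1$ and all large $n$, $L$ has a probabilistic polynomial over $\mathbb F_p$ with error at most $p^{-t}$ and degree at most $40(p-1)^2t$.
\end{enumerate}
\end{corollary}

\begin{proof}
For item~1, the characterization in \cite{BCST92} provides a prime $p$ with $\MOD_p\le R$. Since $L\in\AC[p]$, we get $L\le R$. If $R\le L$, then $\MOD_p\in\AC[p']$ for a prime $p'\ne p$, contradicting \cite{Smo87}.

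For item~2, note that $\MOD_p(x^j)=(\sum_ix^j_i)^{p-1}$ over $\mathbb F_p$. By Lemma~\ref{lem-upper}, $L$ is therefore the set of common zeros of polynomials $f_1,f_2,\dots$ of degree at most $40(p-1)$. As in \cite{Raz87,Smo87}, we multiply $t$ independent copies of $1-(\sum_i\rho_if_i)^{p-1}$, where the $\rho_i\in\mathbb F_p$ are uniform and independent.\qed
\end{proof}

Thus a function can have constant probabilistic degree in every fixed prime characteristic and still be exponentially hard for $\AC$.

\section{Minimal Pairs Among Hard Languages}\label{sect-minimal}

Two languages outside $\AC$ form a \emph{minimal pair} if every language that reduces to both lies in $\AC$. For polynomial-time reductions, such pairs were constructed by Ladner \cite{Lad75} using diagonalization. Theorem~\ref{thm-main} says that $\MOD_2$ and $\MOD_3$ are not a minimal pair. In this section we show that the only relevant properties of these two languages are their polynomial-size circuits and their hardness on average.

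\begin{definition}
A language $A$ is \emph{strongly hard} if for every $d$ there is a $\delta>0$ such that for all sufficiently large $n$ there are distributions on $\B^n\setminus A$ and on $\B^n\cap A$ that are $(d,\,2^{n^\delta},\,2^{-n^\delta})$-indistinguishable.
\end{definition}

The distributions may depend on $d$ and need not be efficiently samplable. By Lemma~\ref{lem-mod}, every language $\MOD_m$ is strongly hard. Clearly, no strongly hard language is in $\AC$.

\begin{theorem}\label{thm-directed}
Let $A_1,\dots,A_t\in\Ppoly$ be strongly hard. Then there is a strongly hard language $A\in\Ppoly$ such that $A\le A_i$ for all $i\in[t]$.
\end{theorem}

\begin{proof}
Choose an integer $e\ge2$ such that for all large $N$ the languages $A_1,\dots,A_t$ have fan-in-two circuits on $N$ inputs with at most $N^e$ gates in total. For a large input length $n$, let $k=\lfloor n^{1/4}\rfloor$ and $N=\lfloor k^{1/e}\rfloor$.

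We define a verifier $V$ of width $3$. An instance is a tuple $(y_1,\dots,y_t)$ of words of length $N$. Its certificate lists the values of all gates when the $i$-th circuit is evaluated on $y_i$, for $i\in[t]$. The checks state that every gate is evaluated correctly and that all $t$ outputs equal $b$. Then $T=tN\le k$ and $W\le k$, and certificates are unique. The set $Y_b$ consists of the tuples for which $A_i(y_i)=b$ for all $i$.

Let $\Gamma$ be a $k^{1/3}$-good mask. A word of length $n$ belongs to $A$ iff $F_{V,\Gamma}$ accepts its first $k(T+W)$ bits. For each $i$, the function $(y_1,\dots,y_t)\mapsto A_i(y_i)$ is a separator. So Lemma~\ref{lem-upper} gives $A\le A_i$, and in particular $A\in\Ppoly$.

It remains to show that $A$ is strongly hard. Fix $d\ge1$, and let $\delta>0$ witness the hardness of all $A_i$ for depth $d+4$. Let $\mu_0$ be the product of the $t$ corresponding distributions on non-members of length $N$, and let $\mu_1$ be the product of those on members. Then $\mu_b$ is supported on $Y_b$. Exchanging one factor at a time shows that $\mu_0,\mu_1$ are $(d+4,\,2^{N^\delta},\,t\,2^{-N^\delta})$-indistinguishable.

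Choose $\eta>0$ with $2cd\eta<\min(\delta/e,\,2/3)$, and put $\lambda=k^\eta$ and $r=\lambda^{cd}$. For large $n$ we have
\[\lambda\ge\max(2,\log n),\qquad r\le k^{1/3},\qquad c\lambda\le N^\delta,\qquad r^2+\log t\le N^\delta.\]
By Theorem~\ref{thm-general}, $\calP$ and $\calN$ are $(d,2^\lambda,2^{-\lambda})$-indistinguishable. By Lemma~\ref{lem-values}, $\calP$ is supported on accepted inputs, and conditioning $\calN$ on rejection changes every probability by at most $2^{-k}\le2^{-\lambda}$. After padding with zeros, we obtain distributions on members and non-members of $A$ that are $(d,2^\lambda,2^{1-\lambda})$-indistinguishable. Since $\lambda-1\ge n^{\eta/5}$ for large $n$, this proves the claim.\qed
\end{proof}

\begin{corollary}
No two strongly hard languages in $\Ppoly$ form a minimal pair under $\AC$ reductions.
\end{corollary}

\section{Conclusion}\label{sect-conclusion}

We have shown that there is a language for which every kind of modular gate is sufficient and some such gate is necessary. The reason is a general one: a promise problem that is hard on average for $\AC$ remains hard when its certificates are supplied, provided that they are encrypted with the answers. Several questions remain open.

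\begin{enumerate}
\item Is $\AC[3]\cap\AC[5]$ contained in $\AC[2]$? Our proof does not extend to this case, because Theorem~\ref{thm-tal} fails for parity gates. The recent correlation bounds and pseudorandom generators of Chattopadhyay et al.\ \cite{CHLLTV26} may be useful here.

\item The language $L$ has exponentially small density. Can every language in $\AC[2]\cap\AC[3]$ be approximated in $\AC$ under the uniform distribution?

\item Corollary~\ref{cor-compare} concerns probabilistic polynomials. It does not decide the conjecture on exact degrees in two characteristics \cite{LS17,SSWWXZ20}.

\item Does Theorem~\ref{thm-directed} hold with exponential worst-case hardness in both hypothesis and conclusion? Our argument needs an exponentially small advantage to compensate for the weight of $Q^2$.

\item Parity needs size $\exp(\Omega(n^{1/(d-1)}))$ in depth $d$. Is there a language in the intersection of all classes $\AC[m]$ that is equally hard?
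\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABK16}
Aaronson, S., Ben-David, S., Kothari, R.: Separations in query complexity using cheat sheets. In: Proc.\ 48th STOC (2016). arXiv:1511.01937

\bibitem{Ajt83}
Ajtai, M.: $\Sigma^1_1$-formulae on finite structures. Ann.\ Pure Appl.\ Logic 24, 1--48 (1983)

\bibitem{BCST92}
Barrington, D.A.M., Compton, K., Straubing, H., Th\'erien, D.: Regular languages in $\mathrm{NC}^1$. J.\ Comput.\ Syst.\ Sci.\ 44, 478--499 (1992)

\bibitem{BIS90}
Barrington, D.A.M., Immerman, N., Straubing, H.: On uniformity within $\mathrm{NC}^1$. J.\ Comput.\ Syst.\ Sci.\ 41, 274--306 (1990)

\bibitem{BRS91}
Beigel, R., Reingold, N., Spielman, D.: The perceptron strikes back. In: Proc.\ 6th Structure in Complexity Theory Conference (1991)

\bibitem{Bra10}
Braverman, M.: Polylogarithmic independence fools $\AC$ circuits. J.\ ACM 57(5) (2010)

\bibitem{CHLLTV26}
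Chattopadhyay, E., Hatami, P., Lee, C.H., Lovett, S., Tal, A., Viola, E.: Exponential correlation bounds for polynomials. arXiv:2609.28839 (2026)

\bibitem{FSS84}
Furst, M., Saxe, J.B., Sipser, M.: Parity, circuits, and the polynomial-time hierarchy. Math.\ Systems Theory 17, 13--27 (1984)

\bibitem{GLS10}
Gopalan, P., Lovett, S., Shpilka, A.: The complexity of Boolean functions in different characteristics. Comput.\ Complexity 19, 235--263 (2010)

\bibitem{HS19}
Harsha, P., Srinivasan, S.: On polynomial approximations to $\AC$. Random Struct.\ Algorithms 54 (2019). arXiv:1604.08121

\bibitem{Has86}
H{\aa}stad, J.: Almost optimal lower bounds for small depth circuits. In: Proc.\ 18th STOC (1986)

\bibitem{Lad75}
Ladner, R.E.: On the structure of polynomial time reducibility. J.\ ACM 22, 155--171 (1975)

\bibitem{LS17}
Li, Q., Sun, X.: On the modulo degree complexity of Boolean functions. In: Proc.\ 23rd COCOON (2017)

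\bibitem{LMN93}
Linial, N., Mansour, Y., Nisan, N.: Constant depth circuits, Fourier transform, and learnability. J.\ ACM 40, 607--620 (1993)

\bibitem{MST06}
Mossel, E., Shpilka, A., Trevisan, L.: On $\varepsilon$-biased generators in $\mathrm{NC}^0$. Random Struct.\ Algorithms 29, 56--81 (2006)

\bibitem{Raz87}
Razborov, A.A.: Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. Math.\ Notes 41, 333--338 (1987)

\bibitem{Smo87}
Smolensky, R.: Algebraic methods in the theory of lower bounds for Boolean circuit complexity. In: Proc.\ 19th STOC (1987)

\bibitem{STV21}
Srinivasan, S., Tripathi, U., Venkitesh, S.: On the probabilistic degrees of symmetric Boolean functions. SIAM J.\ Discrete Math.\ 35 (2021)

\bibitem{SSWWXZ20}
Sun, X., Sun, Y., Wang, J., Wu, K., Xia, Z., Zheng, Y.: On the degree of Boolean functions as polynomials over $\mathbb Z_m$. In: Proc.\ 47th ICALP (2020). arXiv:1910.12458

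\bibitem{Tal17}
Tal, A.: Tight bounds on the Fourier spectrum of $\AC$. In: Proc.\ 32nd CCC (2017)

\bibitem{Tar93}
Tarui, J.: Probabilistic polynomials, $\AC$ functions and the polynomial-time hierarchy. Theor.\ Comput.\ Sci.\ 113, 167--183 (1993)

\end{thebibliography}
\end{document}
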